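\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Charged Robinson--Trautman black holes and the smoothness of their event horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Robinson--Trautman solutions of the Einstein--Maxwell equations with spherical wave fronts are studied. For every nonzero subextremal charge, an infinite-dimensional family of radiating solutions which settle down to the Reissner--Nordstr\"om black hole is constructed. If the ratio $q=r_-/r_+$ of the final horizon radii is irrational, a radiating solution with a smooth event horizon exists if and only if $q$ solves one of an explicit family of cubic equations. The horizon can then be made analytic. Thus the charged counterpart of Chru\'sciel's conjecture holds for all but countably many charge-to-mass ratios, and it fails for a dense set of them.

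\section{Introduction}

Robinson--Trautman spaces \cite{RT} carry an expanding congruence of null geodesics without shear and twist. In vacuum the field equations reduce to one parabolic equation on the sphere. Chru\'sciel proved that its solutions exist for all late retarded times and converge to the Schwarzschild metric \cite{C1,C2}. The late time expansion generically contains logarithmic terms, so the metric has only finite differentiability at the event horizon \cite{CS}. It was conjectured in \cite{C2} that the Schwarzschild metric is the only one in this class with a smooth horizon (see also \cite[Section 10]{DHR}). Smooth extensions of radiating solutions are known for the degenerate horizon which occurs at an extreme value of a positive cosmological constant \cite{BP}.

Much less is known in the presence of charge. Lun and Chow \cite{LC} found exponentially growing linear perturbations of the Reissner--Nordstr\"om (RN) solution. Kozameh, Newman and Silva-Ortigoza \cite[Remark 5]{KNS} raised the question of convergence to RN. Kozameh, Kreiss and Reula \cite{KKR} then showed that the initial value problem is ill posed. We know of no earlier construction of a radiating charged solution which is regular on the sphere and converges to RN. Here we construct such solutions and ask when their horizons are smooth. It is assumed throughout that
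\begin{enumerate}
\item[(i)] the cosmological constant vanishes, the Maxwell field is aligned with the congruence, and the wave fronts are smooth spheres,
\item[(ii)] the charge $Q$ and the final mass $M$ satisfy $0<|Q|<M$.
\end{enumerate}
The answer is expressed through $q:=r_-/r_+\in(0,1)$, where $r_\pm=M\pm\sqrt{M^2-Q^2}$, and the cubics
\begin{equation}\label{cubic}
F_{\ell,j}(q):=4j^2q(1-q)^2+3jL(1-q^2)-L^2(L-2),\qquad L:=\ell(\ell+1).
\end{equation}

Section \ref{s2} contains the field equations and the arithmetic of their linear decay rates. In Section \ref{s3} we construct radiating solutions for every $q$, with no symmetry assumption (Theorem \ref{exist}). We also prove that such a solution can have a smooth horizon only if $F_{\ell,j}(q)=0$ for some integers $\ell\ge2$, $j\ge1$ (Theorem \ref{necessary}).

Section \ref{s4} leads to the main result, Theorem \ref{main}. For irrational $q$ the same condition is also sufficient, and it produces a radiating black hole with an \emph{analytic} nondegenerate horizon. This happens for a dense set of charges, in particular for arbitrarily small ones (Corollary \ref{cor}). The solution is a power series in the Kruskal coordinate. Its convergence is the difficult point, because the equations are quasilinear and small divisors occur. We use the classical order-doubling scheme of normal form theory \cite{Br}. The idea of removing variable coefficients order by order, through changes of the space and time variables followed by conjugations, comes from \cite{IPT,BBM}.

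The vacuum conjecture itself is not settled here. Section \ref{s5} summarizes the results and the remaining cases.

We use geometric units. The letters $c,C$ denote positive constants which may change from line to line.

\section{Robinson--Trautman--Maxwell spaces}\label{s2}

\subsection{Structure of the spaces}

Let $\gamma_0$ be the unit round metric on $S^2$ and $\Delta_0$ its Laplacian. Up to a duality rotation and a reparametrization of the retarded time $u$, the charged spaces satisfying (i) have the following form (see \cite[Section 28.2]{ES} and \cite{LC,KKR}):
\begin{equation}\label{metric}
ds^2=r^2\gamma-2\,du\,dr-\mathcal H\,du^2,\qquad
\gamma=e^{2f}\gamma_0,\qquad
\mathcal H=K+2rf_u-\frac{2m}{r}+\frac{Q^2}{r^2}.
\end{equation}
Here $f$ and $m$ are functions of $u$ and of a point of $S^2$, and $K=e^{-2f}(1-\Delta_0f)$ is the curvature of $\gamma$. The Maxwell potential is $(Q/r-m/2Q)\,du$. The Einstein--Maxwell equations are
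\begin{equation}\label{RTM}
4Q^2f_u=\Delta_\gamma m,\qquad
4m_u=\Delta_\gamma K-12mf_u-Q^{-2}|\nabla m|^2_\gamma .
\end{equation}
The RN solution is $f=0$, $m=M$. For every solution the Ricci and Weyl tensors satisfy
\begin{equation}\label{inv}
R_{ab}R^{ab}=\frac{4Q^4}{r^8},\qquad
C_{abcd}C^{abcd}=48\Big(\frac m{r^3}-\frac{Q^2}{r^4}\Big)^2 .
\end{equation}
We fix the unit of length by $r_+=1$. If $\kappa$ denotes the surface gravity, then
\[
Q^2=q,\qquad M=\frac{1+q}2,\qquad \kappa=\frac{1-q}2 .
\]

\begin{definition}
A smooth solution of \eqref{RTM} on $[u_0,\infty)\times S^2$ \emph{settles down} if, for some $\varepsilon>0$, the pair $y:=(f,m-M)$ and each of its derivatives are $O(e^{-\varepsilon u})$. Such a solution is \emph{radiating} if $y\not\equiv0$.
\end{definition}

\subsection{Decay rates}

Write \eqref{RTM} as
\begin{equation}\label{evol}
y_u+Ay=\mathcal N(y),
\end{equation}
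where $\mathcal N$ is at least quadratic. On spherical harmonics of degree $\ell$ the operator $A$ is the matrix
\begin{equation}\label{Al}
A_\ell=\frac1{4q}\begin{pmatrix}0&L\\ qL(L-2)&-3ML\end{pmatrix}.
\end{equation}
Its eigenvalues are
\[
\lambda_\ell^\pm=\frac{L}{8q}\Big(-3M\pm\sqrt{9M^2+4q(L-2)}\Big).
\]
These are Chandrasekhar's algebraically special frequencies \cite{Ch}. Every $A_\ell$ is diagonalizable. The positive eigenvalues are $\lambda_2^+<\lambda_3^+<\cdots$, and
\begin{equation}\label{asym}
\lambda_\ell^\pm=\pm\frac{\ell^3}{4\sqrt q}+O(\ell^2),\qquad
\lambda^+_{\ell+1}-\lambda^+_\ell=\frac{3\ell^2}{4\sqrt q}+O(\ell).
\end{equation}
The cubics \eqref{cubic} factor as
\begin{equation}\label{factor}
F_{\ell,j}(q)=16q\,(j\kappa-\lambda_\ell^+)(j\kappa-\lambda_\ell^-).
\end{equation}
For $\ell\ge2$ we have $F_{\ell,4}\le 256/27+12L-24L<0$. Hence
\begin{equation}\label{four}
\lambda_\ell^+>4\kappa\qquad(\ell\ge2).
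\end{equation}

\begin{lemma}\label{dioph}
Let $q$ be irrational and let $F_{\ell_*,j}(q)=0$ for integers $\ell_*\ge2$, $j\ge1$. Put $\lambda:=\lambda^+_{\ell_*}=j\kappa$. Then
\begin{equation}\label{DC}
|n\lambda-\lambda_\ell^+|\ge c\,n^{-5}\qquad\text{for all integers } n\ge2,\ \ell\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
First we show that $F_{\ell,nj}(q)\ne0$. Suppose otherwise. Put $L_*=\ell_*(\ell_*+1)$, $\xi=j/L_*$, $\xi'=nj/L$, $\alpha=4q(1-q)^2$ and $\beta=3(1-q^2)$. Then
\[
\alpha\xi^2+\beta\xi=L_*-2,\qquad \alpha\xi'^2+\beta\xi'=L-2 .
\]
If $\xi=\xi'$, then $L=L_*$ and $n=1$. If $\xi\ne\xi'$, then $\alpha$ and $\beta$ are rational, and so are $q^2$ and $q=(\alpha/4+2q^2)/(1+q^2)$. Both cases are excluded.

Thus $F_{\ell,nj}(q)$ is a nonzero element of the field $\mathbb Q(q)$, whose degree is at most three. It becomes an algebraic integer after multiplication by an integer independent of $\ell,n$. Its conjugates are $O(n^2+\ell^6)$. Taking the norm gives $|F_{\ell,nj}(q)|\ge c(n^2+\ell^6)^{-2}$. It suffices to treat $|n\lambda-\lambda_\ell^+|\le1$. Then $\ell^3=O(n)$, and \eqref{factor} gives \eqref{DC}.
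\end{proof}

\begin{lemma}\label{dense}
The irrational roots of the cubics $F_{\ell,j}$, $\ell\ge2$, $j\ge1$, are dense in $(0,1)$.
\end{lemma}

\begin{proof}
The function $\lambda_\ell^+/\kappa=\ell^3/(2\sqrt q\,(1-q))+O(\ell^2)$ is continuous in $q$. On a given interval, the length of its range tends to infinity with $\ell$. So the interval contains a root of $F_{\ell,j}$ with $\ell\equiv2\pmod 9$ and $j\equiv9\pmod{27}$. The number $w=j(1-q)\neq0$ satisfies
\[
4w^3+(3L-4j)w^2-6Ljw+jL^2(L-2)=0 .
\]
Suppose that $w$ is rational, with $3$-adic valuation $v$. The four terms have valuations $3v$, at least $2+2v$, $4+v$ and $4$. For $v\le1$ the first is strictly the smallest, and for $v\ge2$ the last is. So the sum cannot vanish.
\end{proof}

\section{Spaces which settle down to Reissner--Nordstr\"om}\label{s3}

\subsection{General results}

Let $\Pi_\ell$ be the projection onto harmonics of degree $\ell$. For $\sigma\ge0$ define
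\[
\|\psi\|_{s,\sigma,T}:=\sum_{\ell\ge0}(1+\ell)^s\sup_{u\ge T}e^{\sigma(u-T)}\|\Pi_\ell\psi(u)\|_{L^2},
\]
and put $\|y\|_{s,\sigma,T}:=\|f\|_{s+1,\sigma,T}+\|m-M\|_{s,\sigma,T}$.

The product of harmonics of degrees $d\le\ell$ has at most $2d+1$ components, all of degree at most $d+\ell$. The supremum of the first factor is at most $C(1+d)^{1/2}$ times its $L^2$ norm. Hence $\|\psi\psi'\|_{s,\sigma+\sigma',T}\le C_s\|\psi\|_{s,\sigma,T}\|\psi'\|_{s,\sigma',T}$ for $s\ge2$. Expand the exponentials in \eqref{RTM} and use $2|\nabla m|_{\gamma_0}^2=\Delta_0(m^2)-2m\Delta_0m$. Then $\mathcal N$ becomes an everywhere convergent series of multilinear terms, and
\begin{equation}\label{quad}
\|\mathcal N(y)\|_{s,\sigma+\sigma',T}\le C\,\|y\|_{s+3,\sigma,T}\,\|y\|_{s+3,\sigma',T}.
\end{equation}
Here $C$ depends only on $q$, $s$ and an upper bound for $\|y\|_{s+3,0,T}$.

For $\ell\ge1$ the eigenvectors of $A_\ell$ are $(1,4q\lambda^\pm_\ell/L)=(1,\pm\sqrt q\,\ell+O(1))$. So the splitting $\Pi_\ell y=y_\ell^++y_\ell^-$ is bounded in these norms, uniformly in $\ell$. Let $\sigma$ not be an eigenvalue. For a component of \eqref{evol} with eigenvalue $\lambda'$ we use the formula
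\begin{equation}\label{LP}
y^\pm_\ell(u)=
\begin{cases}
e^{-\lambda'(u-T)}y^\pm_\ell(T)+\displaystyle\int_T^ue^{-\lambda'(u-u')}\mathcal N_\ell^\pm(u')\,du', & \lambda'>\sigma,\\[2mm]
-\displaystyle\int_u^\infty e^{-\lambda'(u-u')}\mathcal N_\ell^\pm(u')\,du', & \lambda'<\sigma .
\end{cases}
\end{equation}
In the weighted supremum norm, each integral operator has norm at most $|\lambda'-\sigma|^{-1}$.

\begin{theorem}\label{exist}
Let $0<q<1$. Prescribe $y_\ell^+(0)$, $\ell\ge2$, with $\sum e^{\ell}(1+\ell)^6\|y_\ell^+(0)\|_{L^2}$ sufficiently small. Then \eqref{RTM} has a solution on $[0,\infty)\times S^2$ which has these components at $u=0$ and settles down.
\end{theorem}

\begin{proof}
This is the Lyapunov--Perron argument. Take $T=0$ and $\sigma=\lambda_2^+/2$, so that $|\lambda_\ell^\pm-\sigma|\ge c(1+\ell)^3$. Insert the additional weight $e^\ell$ in the norms; the product estimate remains true. The integrals in \eqref{LP} regain the three derivatives lost by $\mathcal N$. Hence the right-hand side of \eqref{LP} is a contraction of a small ball in the norm $\|\cdot\|_{5,\sigma,0}$. Because of the weight $e^\ell$, all angular derivatives of the fixed point are $O(e^{-\sigma u})$. Equation \eqref{evol} gives the same for the $u$-derivatives.
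\end{proof}

\begin{lemma}\label{lead}
For every radiating solution there are $\ell\ge2$, a harmonic $Y\ne0$ of degree $\ell$ and $\varepsilon>0$ such that, with all derivatives,
\begin{equation}\label{leading}
y=e^{-\lambda_\ell^+u}\,(1,\,4q\lambda_\ell^+/L)\,Y+O\big(e^{-(\lambda_\ell^++\varepsilon)u}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_*>0$ be the supremum of those $\sigma$ for which $\|y\|_{s,\sigma,u_0}<\infty$ for all $s$.

Suppose that $\sigma_*<\infty$. Choose $\sigma\in(\sigma_*,2\sigma_*)$ which is not an eigenvalue. By \eqref{quad}, the integrals in \eqref{LP} define a particular solution of the inhomogeneous linear equation \eqref{evol} with all $\sigma$-norms finite. Its difference from $y$ solves the homogeneous equation. The components of this difference with $\lambda'\le0$ vanish, because it tends to zero. Those with $\lambda'>\sigma$ have a sum with all $\sigma$-norms finite. The remaining finite sum is nonzero, because $\sigma>\sigma_*$. Its slowest term gives \eqref{leading}. The $u$-derivatives are controlled by \eqref{evol}.

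Suppose now that $\sigma_*=\infty$. Then $y$ satisfies \eqref{LP} for every $\sigma$. Put $a(T)=\|y\|_{5,0,T}$, which tends to zero. If $\sigma\ge1$ has distance at least $1$ from the spectrum, then $(1+\ell)^3\le C\sigma|\lambda_\ell^\pm-\sigma|$. So, whenever $a(T)\le1$,
\[
\|y\|_{5,\sigma,T}\le Ca(T)+C\sigma a(T)\|y\|_{5,\sigma,T}.
\]
If $a(T)$ is small and positive, we can choose such a $\sigma$ with $1/4\le C\sigma a(T)\le1/2$. Then $a(T+\delta)\le2Ce^{-\sigma\delta}a(T)$. Consequently $a(T+C'a(T))\le a(T)/2$ for a fixed $C'$. Iteration shows that
\[
y=0\quad\text{for }u\ge T+2C'a(T),\quad\text{whenever $a(T)$ is small.}
\]
Let $T_1\ge u_0$ be the first time after which $y$ vanishes. If $T_1>u_0$, smoothness gives $a(T_1-\delta)=O(\delta^2)$. Then $y$ already vanishes after the time $T_1-\delta+O(\delta^2)$, a contradiction. Hence $y\equiv0$, which is excluded.
\end{proof}

\begin{remark}
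By \eqref{leading}, $m$ is not constant on late spheres. So the Maxwell field has a nonzero radiative part $du\wedge dm/2Q$, and by \eqref{inv} the metric is not isometric to RN.
\end{remark}

\subsection{The event horizon}

Put $\mathcal H_0=(r-1)(r-q)/r^2$ and $dr_*=dr/\mathcal H_0$. For $r>1$ introduce the Kruskal coordinates
\[
U=-e^{-\kappa u},\qquad V=e^{\kappa(u+2r_*)} .
\]
As in RN, the functions $r$ and $\mathcal H_0/(UV)$ are analytic in $UV$ for $r>q$, and the second has no zeros. The metric becomes
\begin{equation}\label{Kruskal}
ds^2=r^2e^{2f}\gamma_0+\frac{\mathcal H_0}{\kappa^2UV}\,dU\,dV-\frac{\mathcal H-\mathcal H_0}{\kappa^2U^2}\,dU^2 .
\end{equation}
By \eqref{four} and \eqref{leading}, it is of class $C^2$ up to the event horizon $\{U=0,\ V>0\}$.

\begin{definition}
The horizon is \emph{smooth} if the exterior $\{U<0,\ V>0\}$ embeds isometrically in a $C^\infty$ spacetime in which every geodesic reaching the horizon transversally has an endpoint. It is \emph{analytic} if \eqref{Kruskal} and the Maxwell field continue analytically across $U=0$.
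\end{definition}

The first notion allows any coordinates in the extension, and it imposes no field equations there. An analytic horizon is smooth.

\begin{theorem}\label{necessary}
Let $0<q<1$. If a radiating solution has a smooth horizon, then $F_{\ell,j}(q)=0$ for some integers $\ell\ge2$, $j\ge1$.
\end{theorem}

\begin{proof}
Take $\ell$ and $Y$ from Lemma \ref{lead}. Choose a geodesic which reaches the horizon transversally, at the affine parameter $s=0$, in a point where $Y\ne0$. Along it $r\to1$ and $m/r^3-q/r^4\to\kappa>0$. By \eqref{inv}, $r$ and $m$ are there smooth functions of two curvature invariants. Hence $m$ is a smooth function of $s$ up to $s=0$.

On the other hand, $U$ has a simple zero at $s=0$. So \eqref{leading} gives $m-M=(c_0+o(1))|s|^{\lambda_\ell^+/\kappa}$ with $c_0\ne0$. Thus $j=\lambda_\ell^+/\kappa$ is an integer, and \eqref{factor} applies.
\end{proof}

\section{Axially symmetric spaces with analytic horizons}\label{s4}

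In this Section $\ell_*\ge2$ is fixed, $\lambda:=\lambda^+_{\ell_*}$, and \eqref{DC} is assumed. We construct a solution which is analytic in $e^{-\lambda u}$. There are four steps.
\begin{enumerate}
\item[(i)] We pass to coordinates in which the principal part of the equations has fixed coefficients.
\item[(ii)] We find a formal power series solution.
\item[(iii)] We show that the linear equation for its coefficients of orders $N\le n<2N$ is solved with a loss which is subexponential in $N$.
\item[(iv)] We absorb these losses by a convergent sequence of reductions of the radius.
\end{enumerate}

\subsection{The arclength coordinate system}

Let $(\theta,\varphi)$ be polar coordinates and $x=\cos\theta$. For functions of $x$ define
\begin{gather*}
\Gamma(\psi,\psi'):=\psi_\theta\psi'_\theta,\qquad
\langle\psi\rangle:=\frac1\pi\int_0^\pi\psi\,d\theta,\qquad
\mathsf I\psi:=\frac1{\sin\theta}\int_0^\theta(\psi-\langle\psi\rangle)\,d\theta,\\
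X_\psi:=(\mathsf I\psi)\sin\theta\,\partial_\theta,\qquad
\mathsf T\psi:=\psi-\langle\psi\rangle-x\,\mathsf I\psi=-(1-x^2)\,\partial_x\mathsf I\psi .
\end{gather*}
For $d\ge1$ we have $\mathsf I\cos d\theta=\sin d\theta/(d\sin\theta)$, a polynomial of degree $d-1$. So $\mathsf T$ annihilates $1$ and $x$. It maps the span of the Legendre polynomials $P_2,\dots,P_d$ bijectively onto the polynomials of degree at most $d$ which vanish at $x=\pm1$. With $\mathsf D:=\partial_\theta^2+2\cot\theta\,\partial_\theta$, differentiation gives
\begin{equation}\label{DT}
\mathsf D\mathsf T\psi=(\Delta_0+2)(\psi-\langle\psi\rangle).
\end{equation}

The new unknowns are $h(\tau,x)$ and $\mu(\tau,x)$, with $h=0$ at $x=\pm1$. Put $\varrho=e^h\sin\theta$. The metric $d\theta^2+\varrho^2d\varphi^2$ has the Laplacian and the curvature
\[
\Delta_h=\Delta_0+\Gamma(h,\cdot),\qquad k=-\varrho_{\theta\theta}/\varrho=1-\mathsf Dh-\Gamma(h,h).
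\]
With $p:=\Delta_h\mu/(4q)$, consider the system
\begin{align}
h_\tau+X_ph&=\mathsf Tp,\label{Eh}\\
\mu_\tau+X_p\mu&=\tfrac14\Delta_hk-(3p-\langle p\rangle)\mu-\tfrac1{4q}\Gamma(\mu,\mu).\label{Emu}
\end{align}
Let $W=\sin\theta\,\mathsf Ip$ and $\mathcal D=\partial_\tau+W\partial_\theta$. Equation \eqref{Eh} says that $\mathcal D\varrho=W_\theta\varrho$. Two differentiations give $\mathcal D\varrho_{\theta\theta}=W_{\theta\theta\theta}\varrho+W_{\theta\theta}\varrho_\theta-W_\theta\varrho_{\theta\theta}$. Since $W_\theta=p-\langle p\rangle$, it follows that
\begin{equation}\label{Ek}
k_\tau+X_pk=-\Delta_hp-2(p-\langle p\rangle)k .
\end{equation}
From now on $t:=e^{-\lambda\tau}$.

\begin{lemma}\label{back}
Let $(h,\mu)$ be a real solution of \eqref{Eh}--\eqref{Emu} which is analytic in $(t,x)$ near $\{0\}\times[-1,1]$. Assume that $(h,\mu)=(0,M)$ at $t=0$ and that $\mu_x\not\equiv0$. Then there is a radiating solution of \eqref{RTM} for which $f$ and $m$ are analytic functions of $e^{-\lambda u}$ (near zero) and of the point of $S^2$.
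\end{lemma}

\begin{proof}
Note that $p=O(t)$. Let $a(t)$ be the analytic solution of $a_\tau=\langle p\rangle a$ with $a(0)=1$, and put $\hat\gamma=a^2(d\theta^2+\varrho^2d\varphi^2)$. This metric is analytic on $S^2$, because $h$ is divisible by $1-x^2$. By \eqref{Eh},
\[
(\partial_\tau+\mathcal L_{X_p})\hat\gamma=2p\,\hat\gamma .
\]
The vector field $X_p/t$ is analytic in $t$ and on $S^2$. So the equation $d\Phi/dt=-X_p(\Phi)/(\lambda t)$, $\Phi|_{t=0}=\mathrm{id}$, defines an analytic family of diffeomorphisms. The metric $\gamma=\Phi^*\hat\gamma$ satisfies $\gamma_\tau=2(p\circ\Phi)\gamma$. Hence $\gamma=e^{2f}\gamma_0$, where $f_\tau=p\circ\Phi$ and $f=0$ at $t=0$.

Put $m=(\mu/a)\circ\Phi$ and $du=a^3d\tau$. The definition of $p$ becomes the first of equations \eqref{RTM}, and \eqref{Emu} becomes the second. Finally, $u-\tau$ is analytic in $t$. So $t$ is an analytic function of $e^{-\lambda u}$.
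\end{proof}

\subsection{The formal solution}

\begin{lemma}\label{formal}
The system \eqref{Eh}--\eqref{Emu} has a formal solution $h=\sum_{n\ge1}h_nt^n$, $\mu=M+\sum_{n\ge1}\mu_nt^n$ with
\[
h_1=\mathsf TP_{\ell_*},\qquad \mu_1=\frac{4q\lambda}{L_*}P_{\ell_*}+M\langle P_{\ell_*}\rangle .
\]
The coefficients $h_n$, $\mu_n$, $k_n$ are real polynomials in $x$ of degree at most $n\ell_*$, and $h_n(\pm1)=0$.
\end{lemma}

\begin{proof}
Write $h_n=\mathsf T\psi_n$, where $\psi_n$ has no components along $P_0$ and $P_1$. Let $\Pi_{\ge2}$ remove these two components. The coefficients of $X_ph$ vanish at $x=\pm1$, so $\mathsf T$ can be inverted in \eqref{Eh}. By \eqref{DT}, the equations of order $n$ are
\begin{align*}
-n\lambda\psi_n-\tfrac1{4q}\Pi_{\ge2}\Delta_0\mu_n&=\cdots,\\
-n\lambda\mu_n+\tfrac14\Delta_0(\Delta_0+2)\psi_n+\tfrac{M}{4q}\big(3\Delta_0\mu_n-\langle\Delta_0\mu_n\rangle\big)&=\cdots.
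\end{align*}
The dots are polynomials of degree at most $n\ell_*$ determined by the lower orders. They vanish for $n=1$, and the stated $h_1,\mu_1$ solve the equations.

Let $n\ge2$. For $\ell\ge2$ the $P_\ell$-components form a system with the matrix $A_\ell-n\lambda$, which is invertible by \eqref{DC}. The $P_1$-component of $\mu_n$ has the coefficient $-n\lambda-3M/(2q)\ne0$. The $P_0$-component, found last, has the coefficient $-n\lambda\ne0$.
\end{proof}

Put $\mathsf G:=\mathsf T(\Delta_0+2)^{-1}\Pi_{\ge2}$. By \eqref{DT}, $\mathsf G\mathsf Dh=h$. Thus the formal solution satisfies
\begin{equation}\label{sys}
h=-\mathsf G\big(k-1+\Gamma(h,h)\big),\qquad \lambda t\partial_t(k,\mu)=\mathcal F(h,k,\mu),
\end{equation}
where, by \eqref{Ek} and \eqref{Emu},
\begin{align*}
\mathcal F_1&=\Delta_hp+X_pk+2(p-\langle p\rangle)k,\\
\mathcal F_2&=-\tfrac14\Delta_hk+X_p\mu+(3p-\langle p\rangle)\mu+\tfrac1{4q}\Gamma(\mu,\mu).
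\end{align*}
In the estimates below, $h$, $k$ and $\mu$ are treated as independent unknowns of the polynomial system \eqref{sys}.

\subsection{Estimates for Legendre series}

For $\psi=\sum\psi_\ell P_\ell$ and $s\ge0$ put $|\psi|_s:=\sum(1+\ell)^s|\psi_\ell|$. Let $\hat\psi_i$, $i\in\mathbb Z$, be the Fourier coefficients of $\psi(\cos\theta)$.

Put $\alpha_e=4^{-e}\binom{2e}{e}$ for integers $e\ge0$. The nonzero Fourier coefficients of $P_d$ are $\alpha_e\alpha_{d-e}$, at $i=d-2e$, $0\le e\le d$. Their sum is $1$. Adams' formula \cite{Ad} states that, for $d\le\ell$,
\begin{equation}\label{Adams}
P_dP_\ell=\sum_{|i|\le d}c_iP_{\ell+i},\qquad
c_{d-2e}=\alpha_e\alpha_{d-e}\,\frac{\alpha_{\ell-e}}{\alpha_{\ell+d-e}}\cdot\frac{2\ell+2d-4e+1}{2\ell+2d-2e+1},
\end{equation}
and the other $c_i$ vanish. The $c_i$ are nonnegative with sum $1$. From $2\Gamma(\psi,\psi')=\Delta_0(\psi\psi')-\psi\Delta_0\psi'-\psi'\Delta_0\psi$ we get
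\begin{equation}\label{Gam}
\Gamma(P_d,P_\ell)=\sum_i c_i\Big(-i\ell+\frac{d(d+1)-i(i+1)}2\Big)P_{\ell+i}.
\end{equation}
Since $\alpha_e/\alpha_{e+1}=1+1/(2e+1)$, we also have
\begin{equation}\label{ci}
c_i=(\widehat{P_d})_i\,\big(1+O(d/\ell)\big)\qquad\text{for }d\le\ell/2 .
\end{equation}

\begin{lemma}\label{alg}
The following estimates hold:
\begin{gather*}
|\psi\psi'|_s\le|\psi|_s|\psi'|_s,\qquad |\Gamma(\psi,\psi')|_s\le C|\psi|_{s+1}|\psi'|_{s+1},\qquad
|\langle\psi\rangle|+|\mathsf G\psi|_{s+2}\le C|\psi|_s,\\
|X_\psi\psi'|_s\le C|\psi|_s|\psi'|_{s+1},\qquad |X_\psi\psi'|_{s+1}\le C|\psi|_s|\psi'|_{s+3}.
\end{gather*}
\end{lemma}

\begin{proof}
The first two follow from \eqref{Adams} and \eqref{Gam}. The generating function of the $P_\ell$ gives $\sin d\theta/\sin\theta=\sum_{e=0}^{d-1}P_eP_{d-1-e}$. So $|\mathsf I\cos d\theta|_s\le d^s$. As $P_\ell$ is a convex combination of the $\cos d\theta$ with $d\le\ell$, we obtain $|\mathsf I\psi|_s\le|\psi|_s$ and $|\langle\psi\rangle|\le|\psi|_0$. This bounds $\mathsf T$, $\mathsf G$ and $X_\psi\psi'=-(\mathsf I\psi)\Gamma(x,\psi')$.

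For the last estimate write
\[
X_\psi\psi'=-(1-x^2)(\mathsf I\psi)\,\psi'_x,\qquad
(1-x^2)\mathsf I\psi=\int_x^1(\psi-\langle\psi\rangle+x\,\mathsf I\psi)\,dx .
\]
Integration gains one order, because $\int_x^1P_\ell\,dx=(P_{\ell-1}-P_{\ell+1})/(2\ell+1)$ for $\ell\ge1$. Differentiation loses two, because $\partial_xP_\ell$ has nonnegative Legendre coefficients with sum $L/2$.
\end{proof}

\subsection{The linearized equation}

For a series $\mathcal Y=(h,k-1,\mu-M)$ without constant term, put
\[
\|\mathcal Y\|_\rho:=\sum_{n\ge1}n\rho^n\big(|h_n|_4+|k_n|_4+|\mu_n|_4\big).
\]
Let $\mathcal Y_{<N}$ be the formal solution truncated to the orders $n<N$. Assume that $\|\mathcal Y_{<N}\|_\rho\le\varepsilon_0$, where $\varepsilon_0\le1$ is a small constant. We rescale $t$ so that $\rho=1$. All constants in this subsection are independent of $N$ and $\rho$. The norm of a series of vectors or operators means the sum of the norms of its coefficients. Here $h,k,\mu$ denote the truncated series.

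Write $\mathcal Y_{<2N}-\mathcal Y_{<N}=(\eta,z)$ with $z=(z^1,z^2)$, and put $\|z\|_s:=|z^1|_s+|z^2|_{s+1}$. Terms quadratic in $(\eta,z)$ vanish modulo $t^{2N}$. So $(\eta,z)$ satisfies, modulo $t^{2N}$, the linearization of \eqref{sys} at $\mathcal Y_{<N}$. The source is the residual of $\mathcal Y_{<N}$, which is $O(t^N)$.

The first linearized equation is
\begin{equation}\label{eta}
\eta+2\mathsf G\Gamma(h,\eta)=-\mathsf Gz^1+g^0,\qquad |g^0|_3\le C .
\end{equation}
We fix $\varepsilon_0$ so small that it is solved by a Neumann series in $|\cdot|_3$. Then $\eta$ is the sum of a known bounded term and a linear function of $z^1$, bounded from $|\cdot|_1$ to $|\cdot|_3$.

With $\delta p=(\Delta_hz^2+\Gamma(\eta,\mu))/(4q)$, the variation of $\mathcal F$ is
\begin{align*}
\delta\mathcal F_1&=\Delta_h\delta p+\Gamma(\eta,p)+X_pz^1+X_{\delta p}k+2(\delta p-\langle\delta p\rangle)k+2(p-\langle p\rangle)z^1,\\
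\delta\mathcal F_2&=-\tfrac14\Delta_hz^1-\tfrac14\Gamma(\eta,k)+X_pz^2+X_{\delta p}\mu+(3\delta p-\langle\delta p\rangle)\mu\\
&\quad+(3p-\langle p\rangle)z^2+\tfrac1{2q}\Gamma(\mu,z^2).
\end{align*}
After elimination of $\eta$ we obtain
\begin{equation}\label{lin}
(\lambda t\partial_t-\mathcal A)z=\mathcal Bz+\mathcal Rz+g \pmod{t^{2N}},\qquad g=O(t^N),\quad\|g\|_0\le C,
\end{equation}
where
\begin{align*}
\mathcal Az&=\Big(\tfrac1{4q}(\Delta_0+2)\Delta_0z^2,\ -\tfrac14\Delta_0z^1+\tfrac{3M}{4q}\Delta_0z^2\Big),\\
\mathcal Bz&=\Big(\tfrac1{4q}\big[\Delta_0\Gamma(h,z^2)+\Gamma(h,\Delta_0z^2)\big],\ -\tfrac14\Gamma(h,z^1)+\tfrac3{4q}(\mu-M)\Delta_0z^2\Big),
\end{align*}
and $\mathcal R$ collects the other terms. We apply Lemma \ref{alg} term by term, using its last estimate for $X_{\delta p}\mu$. This gives
\begin{equation}\label{orders}
\|\mathcal Bz\|_0\le C\|z\|_2,\qquad \|\mathcal Rz\|_0\le C\|z\|_1,
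\end{equation}
as bounds for the norms of the operator series. The series $\mathcal B$ has no constant term. The constant term of $\mathcal R$ is $z\mapsto-(2,M)\langle\Delta_0z^2\rangle/(4q)$, whose range lies in degree $\ell=0$.

The operator $\mathcal A$ has eigenvectors $E_\ell^\pm$ of degree $\ell$, with the eigenvalues $\lambda_\ell^\pm$. For $\ell\ge2$ we take
\[
E_\ell^\pm=\Big(1,\frac{4q\lambda_\ell^\pm}{L(L-2)}\Big)P_\ell=\Big(1,\ \pm\frac{\sqrt q}{\ell}+O(\ell^{-2})\Big)P_\ell .
\]
If $z=\sum z_\ell^\pm E_\ell^\pm$, then $\|z\|_s$ is equivalent to $\sum(1+\ell)^s|z_\ell^\pm|$. We identify $E_\ell^+$ with the $\ell$-th unit vector of $\ell^1(\mathbb Z)$. Let $S$ be the shift $\ell\mapsto\ell+1$ on this space, and let $\Pi^+$ discard the components along the $E_\ell^-$.

The order of $\mathcal B$ equals that of the gaps in \eqref{asym}, so $\mathcal B$ cannot be treated as a small error. However, it is asymptotically a convolution.

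\begin{lemma}\label{toep}
Put $b_i(t):=\frac{3i}{8\sqrt q}\,\hat h_i-\frac3{8q}\,(\widehat{\mu-M})_i$. These series have no constant term. The norms of $b_i$ and of $t\partial_tb_i$, multiplied by $1+|i|$, have bounded sums over $i$. For $\ell\ge4$,
\[
\Pi^+\mathcal BE_\ell^+=\ell^2\sum_ib_iS^iE_\ell^++O(\ell)\quad\text{in }\ell^1(\mathbb Z).
\]
\end{lemma}

\begin{proof}
The bounds on $b_i$ follow from $\sum_i(1+|i|)^2|\hat\psi_i|\le|\psi|_2$. By linearity it suffices to prove the formula, with the error $O((1+d)^4\ell)$, when one of $h$, $\mu-M$ is $P_d$ and the other is zero.

If $d>\ell/2$, both main terms are $O(d^3\ell^2)=O(d^4\ell)$ by Lemma \ref{alg}. If $d\le\ell/2$, then \eqref{Adams}--\eqref{ci} give
\[
\mathcal BE_\ell^+=\sum_i\Big(\frac{\ell^2}{2\sqrt q}\,i\hat h_i,\ \ \frac\ell4\,i\hat h_i-\frac{3\ell}{4\sqrt q}(\widehat{\mu-M})_i\Big)P_{\ell+i}+O\big((1+d)^2\ell\big)
\]
in $\|\cdot\|_0$. The $E^+_{\ell'}$-coefficient of $(\zeta_1,\zeta_2)P_{\ell'}$ is $\frac12(\zeta_1+\ell'\zeta_2/\sqrt q)+O(|\zeta_1|/\ell'+|\zeta_2|)$. This yields the formula.
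\end{proof}

\begin{lemma}\label{key}
For large $N$ the solution of \eqref{lin} satisfies $\|z\|_0\le\exp(CN^{5/6}\log N)\,\|g\|_0$.
\end{lemma}

\begin{proof}
Put $\nu=N^{1/3}$, $J=\lceil\nu^{1/2}\rceil$ and $\|z\|_*=\sum(\nu+\ell)^2|z_\ell^\pm|$. By \eqref{orders},
\begin{equation}\label{star}
\|\mathcal Bz\|_0\le C\|z\|_*,\qquad\|\mathcal Rz\|_0\le C\nu^{-1}\|z\|_* .
\end{equation}
Divide $[N,2N)$ into $O(\nu^{1/2})$ blocks $[n_0,n_1)$ of length at most $c_1J\nu^2$, with $c_1$ a small constant. First consider \eqref{lin} modulo $t^{n_1}$, for series $z$ and $g$ which start at the order $n_0$. We claim that
\begin{equation}\label{block}
\|z\|_*\le\exp(C\nu^2\log N)\,\|g\|_0 .
\end{equation}

Let $\ell_0$ be the largest integer with $\lambda^+_{\ell_0}\le n_0\lambda$. Then $c\nu\le\ell_0\le C\nu$. By \eqref{asym}, if $c_1$ is small,
\begin{equation}\label{range}
\lambda^+_{\ell_0}\le n\lambda\le\lambda^+_{\ell_0+\lfloor J/2\rfloor}\qquad(n_0\le n<n_1).
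\end{equation}

\emph{Step 1: removal of $b_0$.} Let $\lambda t\partial_t\beta=\ell_0^2b_0$ and $\beta(0)=0$. Multiply $z$ and $g$ by the scalar series $e^{-\beta}$. This replaces $\mathcal B$ by $\mathcal B'=\mathcal B-\ell_0^2b_0$, which still obeys \eqref{star} and has no constant term. The norms of $e^{\pm\beta}$ are at most $\exp(C\nu^2)$. So it suffices to prove \eqref{block} for the new equation.

Put $\mathfrak g=\|g\|_0$. For a series $z$, let $[z]_n$ and $[z]_n^*$ be the sums of the norms $\|\cdot\|_0$ and $\|\cdot\|_*$ of its coefficients up to the order $n$.

\emph{Step 2: the nonresonant components.} Let $z^{\rm in}$ be the part of $z$ along the $E_\ell^+$ with $|\ell-\ell_0|\le J$, and let $z^{\rm out}=z-z^{\rm in}$. Let $\Pi$ project onto the $E^+_\ell$ with $|\ell-\ell_0|\le2J$, and put $w=\Pi z$.

By \eqref{asym} and \eqref{range}, every component of $z^{\rm out}$ has $|n\lambda-\lambda_\ell^\pm|\ge cJ(\nu+\ell)^2$. Therefore
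\[
[z^{\rm out}]^*_n\le CJ^{-1}\big([z]_n^*+\mathfrak g\big),\qquad [z]_n^*\le C\nu^2[w]_n+[z^{\rm out}]_n^* .
\]
For large $N$ it follows that
\begin{equation}\label{out}
[z]_n^*\le C\big(\nu^2[w]_n+\mathfrak g\big),\qquad [z^{\rm out}]_n^*\le C\big(\nu^{3/2}[w]_n+\mathfrak g\big).
\end{equation}

\emph{Step 3: the equation for $w$.} Put $\omega=\lambda^+_{\ell_0+1}-\lambda^+_{\ell_0}$, so that $\omega\ge c\nu^2$. Define $\hat\lambda_\ell=\lambda_\ell^+$ for $|\ell-\ell_0|\le2J$, and continue this sequence to all of $\mathbb Z$ with increments $\omega$. By \eqref{asym},
\begin{equation}\label{incr}
\hat\lambda_{\ell+1}-\hat\lambda_\ell=\omega+O(J\nu)\qquad(\ell\in\mathbb Z).
\end{equation}
Let $\hat{\mathcal A}=\operatorname{diag}(\hat\lambda_\ell)$ and $b'=\sum_{i\ne0}b_iS^i$. Then
\[
(\lambda t\partial_t-\hat{\mathcal A}-\ell_0^2b')w=\xi,\qquad
\xi:=(\Pi\mathcal B'-\ell_0^2b'\Pi)z+\Pi\mathcal Rz+\Pi g .
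\]
On $z^{\rm in}$, the operator in the last bracket has norm $O(\nu+J\nu+\nu^2/J)=O(\nu^{3/2})$. The three contributions come from the error in Lemma \ref{toep}, from $\ell^2-\ell_0^2$, and from the terms with $|i|>J$ cut off by $\Pi$. For $z^{\rm out}$ and for $\Pi\mathcal Rz$ we use \eqref{star} and \eqref{out}. None of the series $\mathcal B'$, $b'$, $\Pi\mathcal R$ has a constant term. Hence
\begin{equation}\label{xi}
[\xi]_n\le C\big(\nu^{3/2}[w]_{n-1}+\mathfrak g\big).
\end{equation}

\emph{Step 4: removal of $b'$.} Put
\[
\mathcal U=\exp\Big(-\frac{\ell_0^2}{\omega}\sum_{i\ne0}\frac{b_i}{i}S^i\Big)=\sum_i\mathcal U_i(t)S^i .
\]
Series in $t$ and $S^{\pm1}$, with the weight $1+|i|$, form a commutative Banach algebra. By Lemma \ref{toep}, $\mathcal U^{\pm1}$ and $t\partial_t\mathcal U$ are bounded in it. The map $S^i\mapsto iS^i$ is a derivation, so $\omega\sum i\,\mathcal U_iS^i=-\ell_0^2b'\mathcal U$. Together with \eqref{incr} this gives
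\[
\hat{\mathcal A}\,\mathcal U-\mathcal U\hat{\mathcal A}=-\ell_0^2b'\mathcal U+O(J\nu).
\]
Substitute $w=\mathcal Uv$. Then
\[
(\lambda t\partial_t-\hat{\mathcal A})v=\mathcal U^{-1}\xi+\mathcal Ev,
\]
where $\mathcal E$ has norm $O(\nu^{3/2})$. It has no constant term, because $\mathcal U(0)=1$.

\emph{Step 5: the small divisors.} Let $d_n=\min_\ell|n\lambda-\hat\lambda_\ell|$. Since $[w]_n\le C[v]_n$, the last equation and \eqref{xi} give $d_n\|v_n\|\le C(\nu^{3/2}[v]_{n-1}+\mathfrak g)$. Hence
\[
[v]_n+\mathfrak g\le\Big(1+\frac{C\nu^{3/2}}{d_n}\Big)\big([v]_{n-1}+\mathfrak g\big).
\]
Group the integers $n$ according to the $\hat\lambda_\ell$ nearest to $n\lambda$. By \eqref{range} there are $O(J)$ groups, and each belongs to a true eigenvalue $\lambda_\ell^+$. In one group, boundedly many $n$ have $d_n<1$. By \eqref{DC}, each of these contributes $O(\log N)$ to the logarithm of the product. The others contribute at most $C\nu^{3/2}\sum d_n^{-1}\le C\nu^{3/2}\log N$. So the product over the block is at most $\exp(C\nu^2\log N)$. With \eqref{out} this proves \eqref{block}.

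Finally we treat the blocks in increasing order. By \eqref{star}, the part of $z$ already estimated adds at most $C$ times its $\|\cdot\|_*$-norm to the source of the next block. After $O(\nu^{1/2})$ blocks, the total factor is at most $\exp(C\nu^{5/2}\log N)$.
\end{proof}

\subsection{The metrics}

\begin{theorem}\label{conv}
Let $0<q<1$ and $\ell_*\ge2$, and let $\lambda=\lambda_{\ell_*}^+$ satisfy \eqref{DC}. Then there is an axially symmetric radiating solution of \eqref{RTM} for which $f$ and $m$ are analytic functions of $e^{-\lambda u}$ (near zero) and of the point of $S^2$.
\end{theorem}

\begin{proof}
Put $N_i=2^iN_0$ and $\rho_{i+1}=\rho_i\exp(-N_i^{-1/8})$. We show by induction that
\begin{equation}\label{ind}
\|\mathcal Y_{<N_i}\|_{\rho_i}\le\varepsilon_0(1-2^{-i-1}).
\end{equation}
Assume \eqref{ind} and put $N=N_i$. The coefficients of $\mathcal Y_{<2N}$ have degree at most $2N\ell_*$. So passing from the norms in Lemma \ref{key} and \eqref{eta} to $\|\cdot\|_{\rho_i}$ costs only a power of $N$. The difference $\mathcal Y_{<2N}-\mathcal Y_{<N}$ starts at the order $N$. Therefore
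\[
\|\mathcal Y_{<2N}-\mathcal Y_{<N}\|_{\rho_{i+1}}\le\exp\big(-N^{7/8}+CN^{5/6}\log N\big).
\]
The constant does not depend on the radius. Choose $N_0$ so large that the right-hand side is at most $2^{-i-2}\varepsilon_0$ for all $i$. Then choose $\rho_0$ so small that \eqref{ind} holds for $i=0$. This closes the induction.

Since $\sum N_i^{-1/8}<\infty$, the radii decrease to some $\rho_\infty>0$, and $\|\mathcal Y\|_{\rho_\infty}\le\varepsilon_0$. On a bounded complex neighborhood of $[-1,1]$ we have $|P_\ell(x)|\le C^\ell$. The $n$-th coefficient has degree at most $n\ell_*$. So the series converges there for small $|t|$, and Lemma \ref{back} completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $0<|Q|<M$ and let $q=r_-/r_+$ be irrational. Consider the Einstein--Maxwell spaces \eqref{metric} which settle down to the Reissner--Nordstr\"om black hole of mass $M$ and charge $Q$. The following statements are equivalent.
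\begin{enumerate}
\item[(a)] One of these spaces is radiating and has a smooth event horizon.
\item[(b)] One of these spaces is radiating, axially symmetric, and has an analytic event horizon.
\item[(c)] There are integers $\ell\ge2$ and $j\ge1$ such that, with $L=\ell(\ell+1)$,
\[
4j^2q(1-q)^2+3jL(1-q^2)=L^2(L-2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). By Theorem \ref{necessary}, (a) implies (c).

Assume (c). By Lemma \ref{dioph}, Theorem \ref{conv} applies with $\ell_*=\ell$ and $\lambda=j\kappa$. Then $e^{-\lambda u}=(-U)^j$, and $j\ge5$ by \eqref{four}. The functions $f$, $f_u$, $K-1$ and $m-M$ are analytic near $U=0$ and divisible by $U^j$. So the metric \eqref{Kruskal} is analytic and nondegenerate across $U=0$. The Maxwell field differs from that of RN by
\[
\frac{du\wedge dm}{2Q}=-\frac{dU\wedge dm}{2Q\kappa U},
\]
which is analytic too. This proves (b).
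\end{proof}

\begin{remark}
The extension in (b) solves the Einstein--Maxwell equations by analyticity. In it, $U$ has a null gradient and does not decrease along future causal curves. The outgoing rays with $U<0$ reach $r=\infty$. So $U=0$ is indeed the boundary of the black hole region.
\end{remark}

\begin{corollary}\label{cor}
If $|Q|/M\in(0,1)$ is transcendental, then RN is the only space \eqref{metric} which settles down and has a smooth horizon. For a dense set of algebraic values of $|Q|/M$ in $(0,1)$ there are radiating spaces \eqref{metric} with an analytic horizon.
\end{corollary}

\begin{proof}
We have $|Q|/M=2\sqrt q/(1+q)$. Apply Theorem \ref{necessary}, Lemma \ref{dense} and Theorem \ref{main}.
\end{proof}

\begin{remark}
The pair $\ell=2$, $j=9$ satisfies the congruences in the proof of Lemma \ref{dense}. It gives $18q^3-45q^2+18q+1=0$, so $q\approx0.568$ and $|Q|/M\approx0.961$. This black hole radiates with a leading quadrupole mode and has an analytic horizon.
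\end{remark}

\section{Concluding remarks}\label{s5}

Although their initial value problem is ill posed, the charged Robinson--Trautman equations have an infinite-dimensional family of solutions settling down to each charged subextremal RN black hole. The smoothness of the horizon depends on the arithmetic of the charge. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
$q=r_-/r_+$ & Radiating solutions & Reference\\ \hline\hline
any $q\in(0,1)$ & an infinite-dimensional family exists & Theorem \ref{exist}\\ \hline
not a root of any $F_{\ell,j}$ & none has a smooth horizon & Theorem \ref{necessary}\\ \hline
an irrational root (a dense set) & some have an analytic horizon & Theorem \ref{main}\\ \hline
a rational root & smoothness is not decided here & \\ \hline
\end{tabular}
\caption{Summary of the results.}\label{tab}
\end{table}

Irrationality was needed only in Lemma \ref{dioph}, to exclude the resonances $\lambda_\ell^+=n\lambda$. In the vacuum limit $q\to0$, every ratio $\lambda_\ell^+/\kappa=L(L-2)/3$ is an integer, and each mode resonates with infinitely many others. These resonances produce the logarithms of \cite{CS}, and our construction does not apply to them. Chru\'sciel's original conjecture therefore remains open. Corollary \ref{cor} shows that, if it is true, it is destroyed by suitable arbitrarily small charges.

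\end{document}
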